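\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}_{N,\beta}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\emp}{\mathrm{emp}_{N}}
\newcommand{\two}{\mathbf{1}_{d=2}}

\title{A short proof of concentration around the thermal equilibrium measure of Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Padilla-Garza's concentration inequality, which places the empirical measure of a Coulomb gas within $\mathcal{O}(N^{-1/d})$ of the thermal equilibrium measure in the bounded Lipschitz norm. A one-sided cutoff of the test function replaces the localization of negative Sobolev norms, and Jensen's inequality replaces the free energy expansions. The proof gives the full statement, under weaker hypotheses, in dimension $d\geq 3$, and in dimension $2$ when the inverse temperature $\beta$ is bounded away from $0$. In the remaining case, $d=2$ and $\beta\to0$, we show that the original statement is false. The same proof then gives the rate $\sqrt{\log(1/\beta)/N}$, and this rate is sharp.
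\end{abstract}

\section{Introduction}

A Coulomb gas in $\R^d$, $d\geq2$, consists of $N$ equal charges which repel each other and are held together by a potential $V$. The configuration $X_N=(x_1,\dots,x_N)$ has energy
\[
\mathcal{H}_N(X_N)=\frac12\sum_{i\neq j}g(x_i-x_j)+N\sum_{i=1}^N V(x_i),
\]
where $g$ is the fundamental solution, $-\Delta g=\delta_0$, given by
\[
g(x)=\overline{c}_d|x|^{2-d}\quad(d\geq3),\qquad g(x)=-\frac1{2\pi}\log|x|\quad(d=2).
\]
At inverse temperature $\beta$, which may vary with $N$, the law of the configuration is
\[
d\PP=Z_{N,\beta}^{-1}\exp(-\beta\mathcal{H}_N)\,dX_N .
\]
For a signed measure $\nu$ write
\[
\En(\nu)=\iint_{x\neq y}g(x-y)\,d\nu(x)\,d\nu(y).
\]
The thermal equilibrium measure $\mu_\beta$ is the probability density which minimizes
\begin{equation}\label{free}
\frac12\En(\mu)+\int V\,d\mu+\frac1{N\beta}\int\mu\log\mu .
\end{equation}
The main theorem of \cite{PG} bounds the distance from $\mu_\beta$ to the empirical measure $\emp=\frac1N\sum_i\delta_{x_i}$. Our aim is to prove it by a short and direct argument, and to correct it in the one regime where it fails.

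\section{Statement of main results}

Put $U(x)=V(x)-\two\log(1+|x|)$. We assume throughout:
\begin{itemize}
\item[1.] $V\in C^2(\R^d)$, and $U(x)\to\infty$ as $|x|\to\infty$.
\item[2.] $\int e^{-\theta_0U}\,dx<\infty$ for some $\theta_0>0$.
\item[3.] $N\beta\geq\log N$.
\end{itemize}
The letters $c,C,N_0$ denote positive constants which depend only on $V$ and $d$. Their values may differ between occurrences.

\begin{remark}\label{hyp}
For large $N$ these hypotheses follow from those of \cite{PG}. Hypothesis 1 is assumed there. So is the existence of a compact set $\Lambda$ such that, for every $s>0$,
\[
\int_{\R^d\setminus\Lambda}\exp\big(-sN\beta\,[V-\two\log|x|]\big)\,dx=o(N^{-1/d}).
\]
The finiteness of one such integral gives hypothesis 2. Now restrict the integral to a fixed ball outside $\Lambda$ on which the bracket is at most $a>0$, and take $s=1/(2da)$. This gives $N\beta\geq2\log N-O(1)$, and so hypothesis 3. The remaining hypotheses of \cite{PG} will not be used.
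\end{remark}

\begin{definition}
The bounded Lipschitz norm of a finite signed measure $\nu$ is
\[
\|\nu\|_{BL}=\sup\Big\{\int f\,d\nu:\ f\text{ is $1$-Lipschitz and }|f|\leq1\Big\}.
\]
As in \cite{ASlocal}, we set $\chi(\beta)=1+\two\max(\log(1/\beta),0)$.
\end{definition}

\begin{theorem}\label{main}
For all $N\geq N_0$ and all $k>0$,
\[
\PP\Big(\|\emp-\mu_\beta\|_{BL}>\frac{k}{N^{1/d}}\Big)\leq\exp\Big(-N^{2-\frac2d}\beta\,\big(ck^2-C\chi(\beta)\big)\Big).
\]
\end{theorem}

When $\chi(\beta)$ stays bounded, we recover the main theorem of \cite{PG}.

\begin{corollary}\label{cor}
Let $\beta=\beta_N$ satisfy hypothesis 3 for large $N$. If $d=2$, suppose also that $\liminf\beta_N>0$. Then there are $c_1,c_2,c_3>0$ such that, for all $N$ and all $k>0$,
\begin{equation}\label{PGineq}
\PP\Big(\|\emp-\mu_\beta\|_{BL}\leq\frac{k}{N^{1/d}}\Big)\geq1-\exp\Big(-N^{2-\frac2d}\beta\,\big(c_1(k-c_2)_+^2-c_3\big)\Big).
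\end{equation}
In particular, the left side tends to $1$ for some fixed $k=k^*$.
\end{corollary}

In \cite{PG} this is stated without the condition $\liminf\beta_N>0$. The next theorem shows that the condition is necessary.

\begin{theorem}\label{lower}
Let $d=2$. There is $\beta_0>0$, depending only on $V$, such that for $N\geq N_0$ and $\frac{\log N}{N}\leq\beta\leq\beta_0$,
\[
\PP\bigg(\|\emp-\mu_\beta\|_{BL}\leq c\sqrt{\frac{\log(1/\beta)}{N}}\bigg)\leq e^{-N\sqrt\beta}.
\]
\end{theorem}

For example, $d=2$, $V=|x|^2$ and $\beta=N^{-1/2}$ satisfy every hypothesis of \cite{PG}, yet the left side of \eqref{PGineq} tends to $0$ for each fixed $k$. Thus Corollary \ref{cor} covers all the cases in which the statement of \cite{PG} is true. Theorem \ref{lower} plays no part in the proof of Theorem \ref{main}, and is proved in the appendix.

\section{Applications and motivation}

Concentration inequalities measure how well a mean-field density describes a single sample of the gas. The scale $N^{-1/d}$ is the natural target, since no measure with $N$ atoms approximates a bounded density to a better order \cite{PG}. In our normalization, the eigenvalues of the Ginibre ensemble correspond to $d=2$, $\beta=4\pi$ and $V=|x|^2/4\pi$. Theorem \ref{main} puts their empirical measure within $CN^{-1/2}$ of $\mu_\beta$ with probability at least $1-e^{-N}$.

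At high temperature, Theorems \ref{main} and \ref{lower} show that the planar distance has order $\sqrt{\log(1/\beta)/N}$. This interpolates between the Ginibre rate and the rate $\sqrt{\log N/N}$ found by Ajtai, Koml\'os and Tusn\'ady for independent points \cite{AKT}. The heuristic reason is that the gas resembles a Poisson process below the length $(N\beta)^{-1/2}$ (see \cite{ASlocal}), and a box of that size holds about $1/\beta$ points.

\section{Comparison with literature}

Chafa\"i, Hardy and Ma\"ida \cite{CHM} proved concentration around the zero-temperature equilibrium measure, with an extra term of order $\beta N\log N$ in the exponent when $d=2$. Their scheme is to bound the energy below by a squared distance, and then to bound the partition function below. We follow it, as does \cite{PG}. The splitting around $\mu_\beta$ is taken from \cite{ASlocal}. Our proof is simpler than the earlier ones at three points.

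\emph{The tails.} Since $\mu_\beta$ does not have compact support, \cite{PG} localizes both the bounded Lipschitz norm and the $H^{-1}$ norm, by means of a sign-preserving extension theorem. The later paper \cite{GP}, on Riesz-type gases, also rests on a localization inequality for negative Sobolev norms. We keep the observation of \cite{PG} that $\emp-\mu_\beta$ is almost nonnegative far away, but apply it to the test function. The localization then reduces to the single line \eqref{cut}. The smearing which precedes it is Onsager's classical device (see \cite{RS}), carried out with the heat kernel as in \cite{GZ,AST,BL}.

\emph{The partition function.} For $d=2$, \cite{PG} quotes a lower bound from works on free energy expansions. It is stated there without the factor $\chi(\beta)$, and this is the source of the error. Bounds with this factor are due to Armstrong and Serfaty \cite{ASlocal}, who use Neumann energies and a density bounded below in the bulk; see also \cite[Chapter 5]{Ser}. Prescribing the number of points in each cell of a partition is a standard idea, used for instance in \cite{SS}. We choose cells with exactly the right $\mu_\beta$-mass, so that the mean energy is given by an identity and no boundary value problem arises. Unbounded cells are handled by a compactification, in the spirit of \cite{Hardy}.

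\emph{The bounds on $\mu_\beta$.} These are quoted in \cite{PG} from \cite{ASthermal}, where they come from a comparison with the obstacle problem followed by a maximum principle. We keep the maximum principle, and replace the comparison by an average over a cube.

The proof of Theorem \ref{lower} adapts the second and fourth moment argument of \cite{AST,BL} for the lower bound in \cite{AKT}. A weak type inequality takes the place of their Lusin approximation.

\section{Preliminaries}

From now on we write $\theta=N\beta$, $\mu=\mu_\beta$, $h=g*\mu$ and $\nu_N=\emp-\mu$, and we identify $\mu$ with its density. We take $N_0$ so large that $\theta\geq\max(2,2\theta_0)$. Put $L(x)=\two\frac1{2\pi}\log(1+|x|)$, so that in every dimension
\begin{equation}\label{gL}
g(x-y)\geq-L(x)-L(y).
\end{equation}

\subsection{On the thermal equilibrium measure}

We quote only the existence of $\mu$ and its Euler--Lagrange equation, from \cite[Lemmas 2.1 and 2.2 and their proofs]{ASthermal}. Suppose that $V\in C^2$, that $W=V-L$ tends to infinity, that $e^{-\theta W/2}$ is integrable and, if $d=2$, that $e^{-\theta W}|x|\log^2|x|$ is integrable at infinity. Then \eqref{free} has a unique minimizer. Its density is positive and continuous, $\int L\,d\mu<\infty$, and for some constant $c_\beta$,
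\begin{equation}\label{EL}
h+V+\theta^{-1}\log\mu=c_\beta\quad\text{a.e.}
\end{equation}
These conditions hold here because $W=U+(2\pi-1)L$.

\begin{lemma}\label{mu}
There is a ball $B_R$, depending only on $V$ and $d$, such that
\[
\int_{\R^d\setminus B_R}(1+L)\,d\mu\leq\frac CN\qquad\text{and}\qquad\|\mu\|_{L^\infty}\leq C.
\]
In particular, $\int L\,d\mu\leq C$.
\end{lemma}

\begin{proof}
Average \eqref{EL} over $Q=[0,1]^d$. We have $\int_Q\log\mu\leq\log\mu(Q)\leq0$ and $\int_Qg(x-y)\,dx\leq C-L(y)$, so $c_\beta\leq C-\int L\,d\mu$. On the other hand, \eqref{gL} gives $h\geq-L-\int L\,d\mu$. Hence, with a constant $C_0>0$,
\[
\theta^{-1}\log\mu=c_\beta-h-V\leq C_0+L-V\leq C_0-U-L.
\]
Choose $R$ so that $U\geq2C_0+2$ outside $B_R$. There,
\[
\mu\leq e^{-\theta(1+U/2+L)}\leq N^{-1}e^{-\theta_0U}e^{-L}.
\]
Since $(1+L)e^{-L}\leq1$, the first bound follows from hypothesis 2.

The last display also shows that $\mu\leq1$ outside $B_R$, and that $\mu$ attains its maximum at some point $x_0$. By \eqref{EL}, $\Delta\log\mu=\theta(\mu-\Delta V)$ in the sense of distributions. If $\mu(x_0)>\max(1,\sup_{B_R}\Delta V)$, then $x_0\in B_R$ and $\log\mu$ is strictly subharmonic near $x_0$. This is impossible at a maximum.
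\end{proof}

For distinct points $x_i$ we have
\begin{equation}\label{expand}
N^2\En(\nu_N)=\sum_{i\neq j}g(x_i-x_j)-2N\sum_ih(x_i)+N^2\En(\mu),
\end{equation}
and all the integrals converge absolutely by Lemma \ref{mu}. By \eqref{EL}, $e^{-\theta(h+V)}$ is a constant multiple of $\mu$. Therefore
\begin{equation}\label{split}
d\PP=\frac1{K_{N,\beta}}\exp\Big(-\frac{\beta N^2}2\En(\nu_N)\Big)\,d\mu^{\otimes N},
\end{equation}
where $K_{N,\beta}$ is the normalizing constant. Below, $\EE$ always denotes expectation under $\mu^{\otimes N}$.

\subsection{On the partition function}

\begin{proposition}\label{K}
If $d\geq3$, then $\log K_{N,\beta}\geq0$. If $d=2$, then
\[
\log K_{N,\beta}\geq\frac{\beta N\log N}{8\pi}-C\beta N\chi(\beta).
\]
\end{proposition}

\begin{proof}
Partition $\R^d$ into cells $Q_j$ with $\mu(Q_j)=m_j/N$, where the $m_j$ are positive integers, and put $\mu_j=\mu(\,\cdot\,|Q_j)$. Let $A$ be the event that each $Q_j$ contains exactly $m_j$ points. Given $A$ and the cell of each point, the points are independent under $\mu^{\otimes N}$, and $m_j$ of them have law $\mu_j$. Since $\sum_jm_j\mu_j=N\mu$, the three terms in \eqref{expand} have conditional means
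\[
N^2\En(\mu)-\sum_jm_j\En(\mu_j),\qquad-2N^2\En(\mu),\qquad N^2\En(\mu).
\]
Jensen's inequality on $A$ therefore gives
\begin{equation}\label{jensen}
\log K_{N,\beta}\geq\log\mu^{\otimes N}(A)+\frac\beta2\sum_jm_j\En(\mu_j).
\end{equation}
If $d\geq3$, take a single cell and use $g\geq0$.

If $d=2$, let $b=\min(\beta,1)$ and $q=\lfloor\sqrt{bN}\rfloor$, so that $bN/4\leq q^2\leq bN$. Write $N$ as a sum of $q^2$ integers with $1\leq m_j\leq2N/q^2\leq8/b$. Cut the plane into $q$ vertical strips, and each strip into $q$ possibly unbounded rectangles $Q_j$, so that $\mu(Q_j)=m_j/N$. This can be done because $\mu$ has a density. From $N!\geq(N/e)^N$ and $m!\leq em(m/e)^m$ we get
\begin{equation}\label{entropy}
\log\mu^{\otimes N}(A)=\log\Big(\frac{N!}{N^N}\prod_j\frac{m_j^{m_j}}{m_j!}\Big)\geq-q^2\log\frac{8e}b\geq-C\beta N\chi(\beta).
\end{equation}

Apply $\arctan$ to both coordinates, and let $w_j$ be the width plus the height of the image of $Q_j$. The images tile a square of side $\pi$ in $q$ columns of $q$ rectangles, so $\sum_jw_j=2\pi q$. The identity
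\[
s-t=\sqrt{1+s^2}\,\sqrt{1+t^2}\,\sin(\arctan s-\arctan t)
\]
shows that $|x-y|\leq(1+|x|)(1+|y|)w_j$ for $x,y\in Q_j$. By Lemma \ref{mu} and the concavity of the logarithm,
\[
\sum_jm_j\En(\mu_j)\geq-2N\int L\,d\mu-\frac N{2\pi}\log\sum_j\frac{m_j}Nw_j\geq-CN-\frac N{2\pi}\log\frac{4\pi}q .
\]
The right side is at least $\frac N{4\pi}\log N-CN\chi(\beta)$. Insert this and \eqref{entropy} into \eqref{jensen}.
\end{proof}

\section{Proofs}

It remains to bound the energy below by the squared distance.

\begin{proposition}\label{energy}
For every configuration of distinct points,
\[
\En(\nu_N)\geq c\|\nu_N\|_{BL}^2-CN^{-2/d}-\two\frac{\log N}{4\pi N}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: smearing.} Let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Recall that $g=\int_0^\infty p_t\,dt$ if $d\geq3$, and that $g=\int_0^\infty(p_t-p_t(e_1))\,dt$ if $d=2$, where $e_1$ is a unit vector. Put $\tau=N^{-2/d}$ and split
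\[
g=g_\tau+r,\qquad r=\int_0^\tau p_t\,dt.
\]
Then $r\geq0$ and $\int r=\tau$. The function $g_\tau$ is continuous, $|g_\tau|\leq C_\tau(1+L)$, and
\[
g_\tau(x)=g_\tau(0)-\int_\tau^\infty\big(p_t(0)-p_t(x)\big)\,dt,\qquad\frac{g_\tau(0)}N\leq C\tau+\two\frac{\log N}{4\pi N}.
\]
The integrand here is nonnegative, $\int L\,d|\nu_N|<\infty$, and $\nu_N$ has total mass zero. So Fubini's theorem and $\widehat{p_t}(\xi)=e^{-t|\xi|^2}$ give
\[
D:=\iint g_\tau(x-y)\,d\nu_N(x)\,d\nu_N(y)=\int\frac{e^{-\tau|\xi|^2}}{|\xi|^2}\,|\widehat{\nu_N}(\xi)|^2\,\frac{d\xi}{(2\pi)^d}.
\]
The diagonal contributes $g_\tau(0)/N$ to $D$. In the $r$-energy of $\emp-\mu$ only the cross term is negative, and it is at least $-2\|\mu\|_{L^\infty}\tau$. Hence
\begin{equation}\label{onsager}
\En(\nu_N)\geq D-C\tau-\two\frac{\log N}{4\pi N}.
\end{equation}

\emph{Step 2: a one-sided cutoff.} Let $f$ be $1$-Lipschitz with $|f|\leq1$, and put
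\[
\varphi(x)=(f(x)-1)\big(1-\operatorname{dist}(x,B_R)\big)_+ .
\]
Then $\varphi$ is $3$-Lipschitz and vanishes outside $B_{R+1}$. Moreover $u=\varphi-(f-1)$ satisfies $0\leq u\leq2$ and vanishes on $B_R$. Since $\nu_N$ has mass zero and $\emp\geq0$,
\begin{equation}\label{cut}
\int f\,d\nu_N=\int\varphi\,d\nu_N-\int u\,d\,\emp+\int u\,d\mu\leq\int\varphi\,d\nu_N+2\mu(\R^d\setminus B_R).
\end{equation}
The last term is at most $C/N\leq C\sqrt\tau$, by Lemma \ref{mu}. Next, $|\varphi-p_{\tau/2}*\varphi|\leq C\sqrt\tau$ everywhere. Finally, Cauchy--Schwarz in Fourier variables gives
\[
\int p_{\tau/2}*\varphi\,d\nu_N\leq\|\nabla\varphi\|_{L^2}\sqrt D\leq C\sqrt D.
\]
Taking the supremum over $f$, we obtain $\|\nu_N\|_{BL}\leq C\sqrt D+C\sqrt\tau$. So $D\geq c\|\nu_N\|_{BL}^2-C\tau$, and \eqref{onsager} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert Propositions \ref{K} and \ref{energy} into \eqref{split}. When $d=2$, the two terms $\frac1{8\pi}\beta N\log N$ cancel. In every dimension we obtain
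\begin{equation}\label{density}
\frac{d\PP}{d\mu^{\otimes N}}\leq\exp\Big(-c\beta N^2\|\nu_N\|_{BL}^2+C\beta N^{2-\frac2d}\chi(\beta)\Big).
\end{equation}
Integrate this over $\{\|\nu_N\|_{BL}>kN^{-1/d}\}$ against the probability measure $\mu^{\otimes N}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $N_1\geq N_0$ such that hypothesis 3 holds for $N\geq N_1$. Take $c_1=c$, $c_2=2N_1^{1/d}$ and $c_3=C\sup_N\chi(\beta_N)<\infty$. For $N\geq N_1$, \eqref{PGineq} follows from Theorem \ref{main}. For $N<N_1$, its right side is negative if $k\leq c_2$, and its left side is $1$ if $k>c_2$, because $\|\nu_N\|_{BL}\leq2$. Since $N^{2-2/d}\beta\geq N\beta\to\infty$, any $k^*>c_2+\sqrt{c_3/c_1}$ gives the last assertion.
\end{proof}

\section{Appendix: the planar gas at high temperature}

This appendix proves Theorem \ref{lower}. We show that a small distance is very unlikely for independent points, and then transfer this to the gas through \eqref{density}. We use two classical results.

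\begin{itemize}
\item \emph{The Calder\'on--Zygmund inequality} \cite[Chapter II, \S2]{Stein}. Suppose that $T\in C_c^\infty(\R^2)$ satisfies $|\widehat T|\leq B$ and $|\nabla T(x)|\leq B|x|^{-3}$. Then $t\,|\{|T*\sigma|>t\}|\leq CB\|\sigma\|_{TV}$ for all $t>0$ and all finite signed measures $\sigma$, with $C$ absolute. (Measures are reduced to $L^1$ functions by mollification.)
\item \emph{The bounded differences inequality} \cite{McD}. Suppose that $S$ is a function of $N$ independent variables, and changes by at most $a$ when one of them is changed. Then the event $S\leq\EE S-t$ has probability at most $\exp(-2t^2/(Na^2))$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $J=\lfloor\frac14\log_2(1/\beta)\rfloor$, which is as large as we wish once $\beta_0$ is small. Put $r_j=2^jN^{-1/2}$ and $\ell=r_J$, so that $\ell\leq\beta^{-1/4}N^{-1/2}\leq1$. Define
\[
S=\sup\Big\{\int f\,d\nu_N:\ f\in C_c^\infty,\ |f|\leq\ell,\ |\nabla f|\leq1\Big\}\leq\|\nu_N\|_{BL}.
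\]
Fix a smooth $\psi\geq0$ supported in $\{\frac12<|x|<1\}$ with $\|\psi\|_{L^2}=1$, and set
\[
\kappa(x)=\sum_{j=1}^Jr_j^{-1}\psi(x/r_j),\qquad Y=\kappa*\nu_N.
\]
The summands have disjoint supports, so
\begin{equation}\label{norms}
\|\kappa\|_{L^1}\leq C\ell,\qquad\|\kappa\|_{L^2}^2=J,\qquad\|\kappa\|_{L^4}^4\leq CN.
\end{equation}

\emph{Step 1: $S$ controls the level sets of $Y$.} Embed $C_c^\infty$ in $C_0(\R^2)^3$ by the map $f\mapsto(f/\ell,\partial_1f,\partial_2f)$. The Hahn--Banach and Riesz theorems give measures $\sigma_0,\sigma_1,\sigma_2$, each of total variation at most $2S$, such that
\[
\nu_N=\ell^{-1}\sigma_0-\partial_1\sigma_1-\partial_2\sigma_2.
\]
Thus $Y=\ell^{-1}\kappa*\sigma_0-\sum_{i=1,2}\partial_i\kappa*\sigma_i$. The first term has $L^1$ norm at most $CS$. The kernels $\partial_i\kappa$ satisfy $|\nabla\partial_i\kappa(x)|\leq C|x|^{-3}$ and
\[
|\widehat{\partial_i\kappa}(\xi)|\leq\sum_j|\widehat{\partial_i\psi}(r_j\xi)|\leq C\sum_j\min\big(r_j|\xi|,(r_j|\xi|)^{-1}\big)\leq C.
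\]
By the Markov and Calder\'on--Zygmund inequalities,
\begin{equation}\label{weak}
t\,|\{x:|Y(x)|>t\}|\leq CS\qquad\text{for all }t>0.
\end{equation}

\emph{Step 2: the mean of $S$.} Under $\mu^{\otimes N}$, $Y(x)$ is the average of the $N$ independent centered variables $\kappa(x-x_i)-\kappa*\mu(x)$. By \eqref{norms} and $\mu\leq C$,
\begin{align*}
\EE\,Y(x)^2&\geq N^{-1}\big(\kappa^2*\mu(x)-C\big),\\
\EE\,Y(x)^4&\leq16N^{-3}\,\kappa^4*\mu(x)+3N^{-2}\big(\kappa^2*\mu(x)\big)^2\leq CJ^2/N^2.
\end{align*}
Since $\kappa$ is supported in $B_1$, Lemma \ref{mu} gives $\int_{B_{R+1}}\kappa^2*\mu\geq J\mu(B_R)\geq J/2$ for $N\geq N_0$. Hence $\int_{B_{R+1}}\EE\,Y^2\geq J/(4N)$ when $J$ is large. Apply the Paley--Zygmund inequality to $Y(x)^2$, with $x$ uniform in $B_{R+1}$ and independent of $X_N$. It gives
\[
\EE\,\big|\{x:|Y(x)|>c\sqrt{J/N}\}\big|\geq c.
\]
By \eqref{weak}, $\EE S\geq c\sqrt{J/N}$.

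\emph{Step 3: return to the gas.} Moving one point changes $S$ by at most $2\ell/N$. So the bounded differences inequality gives
\[
\mu^{\otimes N}\Big(S\leq\frac12\EE S\Big)\leq\exp\Big(-\frac{N(\EE S)^2}{8\ell^2}\Big)\leq\exp\big(-cJN\sqrt\beta\big).
\]
By \eqref{density}, the same event has $\PP$-probability at most
\[
\exp\big(CN\beta\chi(\beta)-cJN\sqrt\beta\big),
\]
which is at most $e^{-N\sqrt\beta}$ if $\beta_0$ is small. Outside this event,
\[
\|\nu_N\|_{BL}\geq S>\frac12\EE S\geq c\sqrt{\frac{\log(1/\beta)}N}.\qedhere
\]
\end{proof}

\end{document}
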